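\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Set}{\mathsf{Set}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inl}{\mathrm{inl}}
\newcommand{\inr}{\mathrm{inr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Idem}{\mathsf{Idem}}
\newcommand{\Red}{\mathsf{Red}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\step}[1]{\par\medskip\noindent\emph{--- #1:}\par\noindent}

\title{Unique Readability and Initiality\\ for Typed Syntax with Reductions}
\author{Claude}
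\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which signatures for simply--typed syntax with reduction rules have an initial representation. Ahrens proved that one exists for every set of classic inequations, provided that each constructor takes a finite list of terms with bound variables. We allow the arguments of a constructor to range over an \emph{arbitrary} module depending functorially on the monad of terms.

Our main result is a necessary and sufficient condition. A signature that is local and preserves binary intersections has an initial representation if and only if it has some \emph{uniquely readable} representation, that is, one in which variables and constructors are jointly injective. If the signature also preserves surjections, this is equivalent to the existence of an initial representation for every class of classic equations and inequations. Examples show that neither preservation hypothesis can be omitted.

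We also prove that a cardinality bound, without any preservation hypothesis, suffices for initiality with all such rules. This contains the existence theorems of Ahrens and those for presentable signatures and algebraic 2--signatures. It also covers constructors whose formation depends on equality or reduction.
\end{abstract}

\section{Introduction}

In this article we give criteria for a signature to generate a language, in the sense that its category of representations has an initial object. We work in the setting of Ahrens' thesis \cite{Ahr12}: languages are simply typed, terms carry a reduction preorder, and morphisms may translate sorts. The main theorem of that thesis (see also \cite{Ahr19}) provides an initial representation for any signature of \emph{classic} arities and any set of classic inequations. Our aim is to remove the restriction on the arities.

\subsection{Motivation: Constructors with Side Conditions}\label{sec:motivation}

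An arity describes the arguments of a constructor by associating a module to each monad $R$ of terms. For the lambda calculus, the arguments of application in context $X$ form the set $R(X)\times R(X)$, and those of abstraction form the set $R(X+\{*\})$. Suppose we add two constructors with the following sets of arguments:
\begin{align*}
 \Idem(R)(X)&:=\{w\in R(X+\{*\})\mid w[*:=w]=w\},\\
 \Red(R)(X)&:=\{(u,v)\in R(X)\times R(X)\mid u\le v\}.
\end{align*}
The first binds a variable in an idempotent term. The second builds a term from any pair $(u,v)$ such that $u$ reduces to $v$. Which terms exist now depends on the rules of the language. We therefore cannot construct the terms first and impose the rules afterwards, as is done in \cite{Ahr12}.

Some restriction on arities is unavoidable. A constructor that accepts any \emph{set} of terms has no initial representation \cite{AHLM21}. The concluding chapter of \cite{Ahr12} asks for a simple and general criterion. In 2025, Lamiaux and Ahrens \cite{LA25} recorded that no criterion was known for a signature to have an initial model, nor for a product or coproduct of two such signatures to have one.

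\subsection{Contributions}

Theorem~\ref{thm:main} has two principal statements.

\begin{description}
\item[An exact criterion.] We call a signature \emph{tame} if each argument of a constructor comes from a submonad with a small set of generators, and if the signature preserves binary intersections. No uniform bound on the arguments is assumed. A tame signature has an initial representation if and only if it has a uniquely readable one. For tame signatures that preserve surjections, this characterizes exactly when the conclusion of Ahrens' theorem holds.
\item[A general sufficient condition.] Every \emph{bounded} signature has an initial representation for every class of classic equations and inequations, including conditional ones. Classic and presentable signatures are bounded, and so are $\Idem$ and $\Red$. The arity $\Idem$ is neither presentable nor induced by a functor with strength.
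\end{description}

For tame signatures on ordinary monads, we deduce that the initial model can be recognized without reference to other models (Corollary~\ref{cor:recognition}). For a large family of signatures we reduce existence to a cardinal inequality (Proposition~\ref{prop:numerical}), which also decides their products and coproducts.

\subsection{Synopsis}

Section~\ref{sec:monads} collects facts about relative monads. Section~\ref{sec:signatures} defines signatures, representations and rules, and states our conditions on signatures. Section~\ref{sec:initiality} contains the main theorem and its proof. Section~\ref{sec:examples} gives applications and counterexamples.

\subsection{Related Work}

\paragraph{Arities.}
Initiality for binding signatures was proved by Fiore, Plotkin and Turi \cite{FPT99} and, using modules over monads, by Hirschowitz and Maggesi \cite{HM07}. There are two established extensions. The first uses $\omega$--cocontinuous functors with strength \cite{MU04,HM12,LA25}. It applies in many monoidal categories that we do not treat, but there the arguments of a constructor depend only on the functor underlying a monad. The second, due to Ahrens, Hirschowitz, Lafont and Maggesi \cite{AHLM21}, uses \emph{presentable} signatures, which are the quotients of untyped classic ones. Both give sufficient conditions only.

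\paragraph{Equations, reductions and sorts.}
Fiore and Hur \cite{FH10} treat equations over binding signatures. The algebraic 2--signatures of \cite{AHLM19} consist of untyped classic arities and classic equations whose domains preserve surjections. Our last proof step, in Section~\ref{sec:end}, adapts the quotient argument of that paper. Reduction monads \cite{AHLM20} and transition monads \cite{HHL22} distinguish different reductions between the same terms. That refinement is independent of ours, and we keep preorders. Our treatment of varying sorts is close to that of Ahrens, Lafont and Lamiaux \cite{ALL25} for binding signatures.

\paragraph{Fixed points.}
Our criterion is modelled on the Initial Algebra Theorem of Trnkov\'a, Ad\'amek, Koubek and Reiterman \cite{TAKR75}; see \cite{AMM21} for a modern proof and \cite{ABLM12} for an application to coproducts of monads. On many--sorted sets, it says that an endofunctor $\Phi$ which preserves injections and admits an injection $\Phi K\to K$ has an initial algebra. It does not apply directly here. A signature $\Sigma$ is defined only on monads, and the monad structure on $X\mapsto X+\Sigma(R)(X)$ presupposes that $R$ is already a representation. Lemma~\ref{lem:separation} is the new ingredient that overcomes this. The necessity of unique readability is the analogue of Lambek's lemma from \cite{AHLM21}.

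\section{Relative Monads and Modules}\label{sec:monads}

We work in ZFC with a Grothendieck universe containing $\NN$. A set is \emph{small} if it is in bijection with a member of the universe, and we transport structure along such bijections without comment. A \emph{class} is a possibly large set. Sets of sorts, families of arities and the cardinals $\kappa,\mu$ are small, and $\kappa$ is always infinite and regular.

\subsection{Definitions}

A \emph{$T$--sorted set} is a set $X$ with a map to $T$, whose fibres we write $X_t$. Maps of sorted sets preserve sorts, and preorders relate only elements of equal sort. A \emph{context} is a sorted set in the universe. We spell out relative monads \cite{ACU10} on the discrete--preorder functor, as used in \cite{Ahr12}, and call them simply monads.

\begin{definition}[Monad, Module]
A \emph{monad $R$ over $T$} gives, for each context $X$, a small preordered $T$--sorted set $R(X)$ of \emph{terms} and a map $\eta\colon X\to R(X)$. For $r\in R(Y)$ and $s\colon Y\to R(X)$ it gives a term $r[s]\in R(X)$ of the same sort as $r$. This term is monotone in $r$, and
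\[ \eta(y)[s]=s(y),\qquad r[\eta]=r,\qquad r[s][s']=r\bigl[y\mapsto s(y)[s']\bigr]. \]
An \emph{$R$--module} $M$ gives small preordered sets $M(X)$ and monotone maps $m\mapsto m[s]$ from $M(Y)$ to $M(X)$, satisfying the last two laws. A morphism of modules is a family of monotone maps commuting with substitution. For $\rho\colon Y\to X$ we call $m[\rho]:=m[\eta\rho]$ a \emph{renaming} of $m$.
\end{definition}

\begin{definition}[Morphism of Monads]
For $g\colon T\to T'$, let $g_!X$ be the context $X$ with its sorts changed by $g$. A \emph{morphism $f\colon R\to P$ over $g$} consists of monotone maps $R(X)_t\to P(g_!X)_{g(t)}$ such that $f(\eta x)=\eta x$ and $f(r[s])=f(r)[fs]$. Unless we say otherwise, $g$ is the identity. In that case $f$ is called injective or surjective if all its components are. An injective morphism need not reflect the preorder.
\end{definition}

\subsection{Generated Submonads}\label{sec:generated}

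A \emph{submonad} is a family of subsets $H(X)\subseteq R(X)$ which contains the variables, and contains $r[s]$ whenever it contains $r$ and the values of $s$. It carries the induced preorder. The image of a morphism is a submonad, since substitutions can be lifted by choice.

The submonad \emph{generated} by a class $O$ of terms is, in each context, the closure of the variables under the operations $s\mapsto o[s]$ for $o\in O$. If $O$ is small, we call this submonad \emph{small--generated}. It is then a quotient of the monad $F_O$ of well--founded first--order terms with operation symbols $O$. In particular its values are small, even if $R$ is allowed to have large values.

A \emph{$\kappa$--term} is a term in a context of cardinality less than $\kappa$. A monad is \emph{$\kappa$--ary} if it is generated by its $\kappa$--terms. Every term of such a monad is a renaming of a $\kappa$--term: by regularity, these renamings are closed under the generating operations.

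\begin{lemma}\label{lem:few}
For fixed $T$, $\kappa$ and $\mu$, the monads generated by at most $\mu$ many $\kappa$--terms fall into a small set of isomorphism classes.
\end{lemma}

\begin{proof}
Up to isomorphism there is a small set of possibilities for $F_O$. The monad is determined by two relations on $F_O$, the inverse images of equality and of the preorder. Both are stable under substitution. Two terms of $F_O(X)$ involve fewer than $\kappa$ variables. Enlarge this set of variables to a set $Y\subseteq X$ of cardinality at most $\kappa+|T|$ which meets every nonempty $X_t$. Then $Y$ is a retract of $X$, so the terms are related over $X$ if and only if they are related over $Y$. The two relations are thus determined by their restrictions to a small set of contexts.
\end{proof}

\section{Signatures and their Representations}\label{sec:signatures}

We fix a first--order signature $S$ for sorts, with initial algebra $\hat S$. An \emph{$S$--monad} is a monad over an $S$--algebra. Morphisms of $S$--monads lie over homomorphisms of $S$--algebras.

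\subsection{1--Signatures}

\begin{definition}[Half--Arity]
A \emph{half--arity $D$ of degree $n$} associates an $R$--module $D(R)_{\mathbf t}$ to each $S$--monad $R$ over $T$ and each $\mathbf t\in T^n$. To each morphism $f\colon R\to P$ over $g$ it associates, functorially, monotone maps
\[ D(f)\colon D(R)_{\mathbf t}(X)\to D(P)_{g\mathbf t}(g_!X)
   \quad\text{with}\quad D(f)(m[s])=D(f)(m)[fs]. \]
It is \emph{classic} if it is a finite product of half--arities of the form $X\mapsto R(X+\Gamma)_{\sigma}$. Here $\Gamma$ is a finite list of fresh variables, which substitution leaves fixed. Their sorts, and the sort $\sigma$, are given by $S$--terms in $n$ variables evaluated at $\mathbf t$.
\end{definition}

\begin{definition}[Arity, Signature]
An \emph{arity} is a pair $(D,\tau)$ of a half--arity of some degree $n$ and an $S$--term $\tau$ in $n$ variables. A \emph{signature} $\Sigma$ over $S$ is a family of arities.
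\end{definition}

The main theorem of \cite{Ahr12} requires each $D$ to be classic. We do not.

\subsection{Representations of 1--Signatures}

\begin{definition}[Representation]
A \emph{representation} of $\Sigma$ is an $S$--monad $R$ together with a module morphism $a^R\colon D(R)_{\mathbf t}\to R(-)_{\tau(\mathbf t)}$ for each arity $a=(D,\tau)$ and each $\mathbf t$. A morphism of representations is a morphism $f\colon R\to P$ of $S$--monads with $f\circ a^R=a^P\circ D(f)$ for all $a$.
\end{definition}

\subsection{Inequations and Equations}

\begin{definition}[Classic Rule, 2--Signature]
A \emph{$\Sigma$--module} is defined like a half--arity, but on the category of representations of $\Sigma$, and without requirements of monotonicity. A \emph{half--equation} is a natural family of maps between $\Sigma$--modules of equal degree which commutes with substitution.

A \emph{classic rule} is a pair of half--equations $\alpha,\gamma\colon U\to V$, with $V$ a classic half--arity, marked as an inequation or as an equation. A representation $R$ \emph{satisfies} it if $\alpha^R(u)\le\gamma^R(u)$, respectively $\alpha^R(u)=\gamma^R(u)$, for all elements $u$ of $U(R)$. For a class $A$ of classic rules, the representations of the \emph{2--signature} $(\Sigma,A)$ form the full subcategory of those satisfying every rule of $A$.
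\end{definition}

The domain $U$ is unrestricted. It may be cut out by premises, so conditional rules are included.

\begin{lemma}\label{lem:closure}
Let $f_i\colon R\to P_i$ be a class of morphisms of representations, over arbitrary homomorphisms of sorts, which jointly reflect $=$ and $\le$ on each $R(X)_t$. If all $P_i$ satisfy $A$, so does $R$.
\end{lemma}

\begin{proof}
For classic $V$, the maps $V(f_i)$ act componentwise by $f_i$, so they jointly reflect $=$ and $\le$. By naturality, $V(f_i)$ sends the pair $(\alpha^R(u),\gamma^R(u))$ to $(\alpha^{P_i}(u_i),\gamma^{P_i}(u_i))$, where $u_i=U(f_i)(u)$.
\end{proof}

\subsection{Fixing the Sorts}

\begin{lemma}\label{lem:sorts}
The representations of $(\Sigma,A)$ have an initial object if and only if those over $\hat S$ have one. An initial representation over $\hat S$ is initial among all representations.
\end{lemma}

\begin{proof}
Let $P$ be a representation of $(\Sigma,A)$, and let $g$ be the homomorphism from $\hat S$ to its sorts. Put $P^g(X)_t:=P(g_!X)_{g(t)}$. A map $Y\to P^g(X)$ is the same as a map $g_!Y\to P(g_!X)$. Hence $P^g$ is a monad, and the identity maps form a morphism $\varepsilon\colon P^g\to P$ over $g$. Represent each arity $a=(D,\tau)$ in $P^g$ by $a^P\circ D(\varepsilon)$. Then $\varepsilon$ is a morphism of representations, and $P^g$ satisfies $A$ by Lemma~\ref{lem:closure}.

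A morphism to $P$ from a representation over $\hat S$ factors uniquely through $\varepsilon$ as a monad morphism. The factor respects the constructors because $\varepsilon$ is injective on each $P^g(X)_t$. So the representations over $\hat S$ form a coreflective subcategory, which proves the second claim.

Conversely, suppose $P$ is initial. Then $\varepsilon$ has a section, lying over some $h$ with $gh=\id$. Initiality of $\hat S$ gives $hg=\id$. Thus $g$ is invertible, and hence so is $\varepsilon$.
\end{proof}

\emph{From now on all monads are over $T:=\hat S$.} We collect the arities into one $T$--sorted module,
\[ \Sigma(R)(X)_t:=\coprod_{(D,\tau)\in\Sigma}\ \coprod_{\tau(\mathbf t)=t}D(R)_{\mathbf t}(X). \]
A representation is then a monad $R$ with a sort--preserving module morphism $c\colon\Sigma(R)\to R$. We write $\Rep(\Sigma,A)$ for the category of those satisfying $A$. The arguments below use only a set $T$ and such a functorial assignment $R\mapsto\Sigma(R)$.

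A \emph{subrepresentation} is a submonad $i\colon H\to R$ such that $c\circ\Sigma(i)$ takes values in $H$. Any intersection of subrepresentations is one. Small products of representations are formed pointwise, with structure map $(c\circ\Sigma(\mathrm{pr}_j))_j$. By Lemma~\ref{lem:closure}, $\Rep(\Sigma,A)$ is closed under small products and subrepresentations.

\subsection{Conditions on Signatures}

\begin{definition}[Unique Readability]
A representation $R$ is \emph{uniquely readable} if the map $[\eta,c]\colon X+\Sigma(R)(X)\to R(X)$ is injective for every context $X$.
\end{definition}

\begin{definition}[Tame Signature]
The signature $\Sigma$ is \emph{tame} if it has the following two properties.
\begin{enumerate}
\item It is \emph{local}: every element of $\Sigma(R)(X)$ is in the image of $\Sigma(H)(X)$ for some small--generated submonad $H$ of $R$.
\item It \emph{preserves intersections}: each functor $R\mapsto\Sigma(R)(X)$, taken with values in sets, preserves injective morphisms and pullbacks of two injective morphisms.
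\end{enumerate}
We say that $\Sigma$ \emph{preserves surjections} if each of these functors does.
\end{definition}

\begin{definition}[Bounded Signature]
The signature $\Sigma$ is \emph{$\kappa$--bounded} if, for every $\kappa$--ary monad $R$, every element of $\Sigma(R)(X)$ is a renaming of some $\Sigma(i)(m)$. Here $i\colon H\to R$ is a submonad generated by fewer than $\kappa$ many $\kappa$--terms, and $m\in\Sigma(H)(Y)$ with $|Y|<\kappa$. It is \emph{bounded} if it is $\kappa$--bounded for all sufficiently large $\kappa$.
\end{definition}

We use the same words for a single assignment $R\mapsto D(R)$ of modules.

\begin{example}[Bounded Arities]\label{ex:bounded}
The assignment $R\mapsto R(-)_t$ is bounded by Section~\ref{sec:generated}. Boundedness clearly passes to small coproducts and to quotients. It passes to small products: take $\kappa$ larger than the index set, and use the union of the generators and the sum of the contexts. It passes from $D$ to $X\mapsto D(R)(X+\Gamma)$, since a map $Y\to X+\Gamma$ with $|Y|<\kappa$ factors through $X_0+\Gamma$ for some $X_0\subseteq X$ with $|X_0|<\kappa$. Thus classic signatures, their infinitary versions and all their quotients are bounded.
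\end{example}

\begin{example}[Tame Arities]
Classic signatures are tame and preserve surjections. With one sort, let $F\colon\Set\to\Set$ preserve injections and their binary intersections, as the powerset functor $\Pow$ does. Then $X\mapsto F(R(X))$, with the discrete preorder, is tame. For locality, take the submonad generated by $R(X)$.
\end{example}

\section{Initiality for 2--Signatures}\label{sec:initiality}

\begin{theorem}\label{thm:main}
Let $\Sigma$ be a signature over $S$ with arbitrary arities.
\begin{enumerate}
\item If $\Sigma$ is $\kappa$--bounded for some $\kappa$, then $(\Sigma,A)$ has an initial representation for every class $A$ of classic rules.
\item If $\Sigma$ is tame, then it has an initial representation if and only if it has a uniquely readable representation. Moreover, $(\Sigma,A)$ then has an initial representation whenever some uniquely readable representation satisfies $A$.
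\item If $\Sigma$ is tame and preserves surjections, then it has a uniquely readable representation if and only if $(\Sigma,A)$ has an initial representation for every class $A$ of classic rules.
\end{enumerate}
Initiality holds among representations over all $S$--algebras of sorts.
\end{theorem}

The last sentence follows from Lemma~\ref{lem:sorts}. For the rest, we first reduce initiality to a bound on the number of terms in each context. We then obtain this bound for $\kappa$--bounded signatures by a closure argument. For tame signatures we obtain it from an embedding into the given uniquely readable representation.

\subsection{Reduction to a Question of Size}

The following is a variant of Freyd's initial object theorem \cite[V.6, X.1]{Mac98}. It does not assume local smallness, and it treats each context separately.

\begin{lemma}\label{lem:size}
For any 2--signature, $\Rep(\Sigma,A)$ has an initial object if and only if the following holds. For each context $X$ there is a small cardinal $\mu_X$ such that every object $P$ receives a morphism from an object $P'$ with $|P'(X)|\le\mu_X$.
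\end{lemma}

\begin{proof}
If there is an initial object, it serves as $P'$. Conversely, let $L(X)_t$ consist of the families $u=(u_P\in P(X)_t)_P$, indexed by all objects, such that $f(u_P)=u_Q$ for each morphism $f\colon P\to Q$.

We claim that $|L(X)|\le\mu_X$. Otherwise choose a small $J\subseteq L(X)$ with $|J|>\mu_X$. For each pair of distinct elements of $J$, choose an object at which they differ. Let $P$ be the product of these objects, and take $P'\to P$ as in the hypothesis. Then $u\mapsto u_{P'}$ is injective on $J$, a contradiction.

With componentwise variables, substitution and preorder, $L$ is therefore a monad, and the projections $\pi_P\colon L\to P$ are monad morphisms. The map $c(e):=\bigl(c^P(\Sigma(\pi_P)e)\bigr)_P$ makes $L$ a representation and the $\pi_P$ morphisms of representations. By Lemma~\ref{lem:closure}, $L$ satisfies $A$. We have $\pi_P\pi_L=\pi_P$ for all $P$, so $\pi_L=\id$. Any morphism $f\colon L\to P$ thus satisfies $f=f\pi_L=\pi_P$.
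\end{proof}

\subsection{Bounded Signatures}

The closure argument is of a kind familiar from accessible categories \cite{AR94}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Let $\mathcal Y$ be a small set of representatives for the contexts of cardinality less than $\kappa$. Let $P$ be an object of $\Rep(\Sigma,A)$.

\step{A subrepresentation of $P$}
Define an increasing chain of submonads $i_\alpha\colon H_\alpha\to P$, for $\alpha\le\kappa$, by letting $H_\alpha$ be generated by the terms
\[ c\bigl(\Sigma(i_\beta)m\bigr),\qquad \beta<\alpha,\quad Y\in\mathcal Y,\quad m\in\Sigma(H_\beta)(Y). \]
Each $H_\alpha$ is $\kappa$--ary. By regularity, $\bigcup_{\alpha<\kappa}H_\alpha$ is closed under the generating operations of $H_\kappa$, so it equals $H_\kappa$.

Let $e\in\Sigma(H_\kappa)(X)$. By hypothesis, $e$ is a renaming of an element coming from $\Sigma(H)(Y)$, where $Y\in\mathcal Y$ and $H\subseteq H_\kappa$ has fewer than $\kappa$ generators. By regularity again, $H\subseteq H_\beta$ for some $\beta<\kappa$. So $c(\Sigma(i_\kappa)e)$ is a renaming of a generator of $H_{\beta+1}$. Hence $H_\kappa$ is a subrepresentation.

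\step{A bound independent of $P$}
By induction on $\alpha\le\kappa$, we find a small bound on the number of generators of $H_\alpha$ which does not depend on $P$. Suppose such bounds exist for all $\beta<\alpha$. By Lemma~\ref{lem:few}, as $P$ varies, these $H_\beta$ range over a small set of isomorphism classes. Therefore the cardinals $|\Sigma(H_\beta)(Y)|$, for $Y\in\mathcal Y$, have a common small bound. This gives the bound for $\alpha$.

Applying Lemma~\ref{lem:few} to $H_\kappa$, we obtain a bound on $|H_\kappa(X)|$ for each $X$. Lemma~\ref{lem:size} concludes the proof.
\end{proof}

\subsection{Necessity of Unique Readability}

We carry a lemma of \cite{AHLM21} over to the typed and preordered setting.

\begin{lemma}\label{lem:lambek}
If $R$ is an initial representation of any signature $\Sigma$, then $[\eta,c]$ is bijective.
\end{lemma}

\begin{proof}
Put $R^+(X):=X+\Sigma(R)(X)$, with $X$ discretely preordered, and $k:=[\eta,c]$. Take $\inl$ as the variable map, and define
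\[ \inl(y)[s]:=s(y),\qquad \inr(e)[s]:=\inr(e[ks]). \]
Then $k(u[s])=k(u)[ks]$. With this identity, the monad laws for $R^+$ follow from the module laws for $\Sigma(R)$. The map $\inr\circ\Sigma(k)$ makes $R^+$ a representation and $k$ a morphism of representations. The initial morphism $j\colon R\to R^+$ satisfies $kj=\id$. Furthermore $j(\eta x)=\inl(x)$ and $j(ce)=\inr(\Sigma(kj)e)=\inr(e)$, so $jk=\id$.
\end{proof}

\subsection{Separating the Arguments of Constructors}

We want to show by induction that certain morphisms $f\colon G\to R$ are injective. At an intermediate stage, $f$ is known to be injective on a collection $B$ of terms, and we need $\Sigma(f)$ to be injective on the arguments built from $B$. The difficulty is that $B$ is not a monad, so $\Sigma$ cannot be applied to it. The submonad generated by $B$ may already be all of $G$.

We solve this by placing a new operation underneath each term of $B$. When two such terms are composed, the new operation hides the inner term inside a variable. The outer term is then merely renamed, and stays in $B$.

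\begin{definition}[Support]
A \emph{pointed subfunctor} of a monad $G$ is a family of subsets $B(X)\subseteq G(X)$ which contains the variables and is closed under renaming. A \emph{frame in $B$} consists of a submonad $i\colon H\to G$ and a pointed subfunctor $C\subseteq B$ such that $r[s]\in C(X)$ for all $r\in H(Y)$ and $s\colon Y\to C(X)$. An element of $\Sigma(G)(X)$ is \emph{supported by $B$} if, for some frame in $B$, it has the form
\[ \bigl(\Sigma(i)m\bigr)[s]\qquad\text{with } m\in\Sigma(H)(Y)\text{ and } s\colon Y\to C(X). \]
\end{definition}

The elements supported by $B$ are closed under renaming. They are also supported by any pointed subfunctor containing $B$.

\begin{lemma}[Separation]\label{lem:separation}
Let $\Sigma$ be tame, let $f\colon G\to R$ be a morphism of monads, and let $B$ be a pointed subfunctor of $G$. If $f$ is injective on $B$ in every context, then $\Sigma(f)$ is injective on the elements supported by $B$ in every context.
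\end{lemma}

\begin{proof}
For $k=1,2$, let $e_k=(\Sigma(i_k)m_k)[s_k]\in\Sigma(G)(X)$, with frames $(H_k,C_k)$ in $B$, elements $m_k\in\Sigma(H_k)(Y_k)$ and maps $s_k\colon Y_k\to C_k(X)$. Suppose that $\Sigma(f)e_1=\Sigma(f)e_2$.

By locality we may shrink each $H_k$ to a small--generated submonad. The submonad $K\subseteq G$ generated by $H_1$, $H_2$ and the values of $s_1,s_2$ is then small--generated. The formula for $e_k$, read in $K$, defines an element $e_k^K\in\Sigma(K)(X)$. Since $\Sigma$ preserves the injection $f(K)\to R$,
\begin{equation}\label{eq:image}
 e_1^K\text{ and }e_2^K\text{ have the same image in }\Sigma(f(K))(X).
\end{equation}

\step{An auxiliary monad}
For each context $Z$, define the context
\[ Z^+:=Z+\{(x,\gamma)\mid x\in X,\ \gamma\colon X\to G(Z)\}, \]
where $(x,\gamma)$ has the sort of $x$. Define $v_Z\colon Z^+\to G(Z)$ by $z\mapsto\eta z$ and $(x,\gamma)\mapsto\gamma(x)$. Consider the sorted sets
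\[ D^k_Z:=f(C_k(Z^+))\ \subseteq\ D_Z:=f(B(Z^+))\ \subseteq\ W_Z:=R(Z^+). \]
Because $f$ is injective on $B$, we have a well--defined map
\[ \ev\colon D_Z\to G(Z),\qquad f(b)\mapsto b[v_Z]. \]

Let $E(Y)_t$ consist of all families $q=(q_Z)_Z$, where $q_Z$ is a function sending sorted maps $w\colon Y\to W_Z$ to elements of $(W_Z)_t$. No naturality in $Z$ is required. With
\[ \eta(y)_Z(w):=w(y),\qquad q[s]_Z(w):=q_Z\bigl(y\mapsto s(y)_Z(w)\bigr), \]
and the preorder relating all terms of equal sort, $E$ is a monad with possibly large values. The formula $\iota(r)_Z(w):=r[w]$ defines a morphism $\iota\colon R\to E$. The new operations are given by the map $p\colon X\to E(X)$ with
\[ p(x)_Z(w):=\begin{cases}
   \eta(x,\ev\circ w)&\text{if $w$ takes its values in $D_Z$,}\\
   w(x)&\text{otherwise.}\end{cases} \]
Let $N\subseteq E$ be generated by $\iota f(K)$ and the values of $p$. It is small--generated, so it has small values and $\Sigma(N)$ is defined.

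\step{Two morphisms back to $G$}
We use a logical relation. Say that $q\in E(Y)_t$ \emph{$k$--tracks} $u\in G(Y)_t$ if, for all $Z$ and all $w\colon Y\to D_Z^k$,
\[ q_Z(w)\in D^k_Z\qquad\text{and}\qquad \ev(q_Z(w))=u[\ev\circ w]. \]
Each variable $k$--tracks itself. Suppose $q$ $k$--tracks $u$ and each $s(y)$ $k$--tracks $s'(y)$. Applying the condition on $q$ to the map $y\mapsto s(y)_Z(w)$ shows that $q[s]$ $k$--tracks $u[s']$.

Now take $Z=Y$, and let $w_0\colon Y\to R(Y^+)$ be the inclusion of variables. It takes values in $D_Y^k$, and $\ev\circ w_0=\eta$. So if $q$ $k$--tracks $u$, then
\begin{equation}\label{eq:track}
 u=\ev(q_Y(w_0)).
\end{equation}
Let $Q_k$ consist of the terms of $N$ that $k$--track some term. Let $\pi_k\colon Q_k\to G$ send each to the term it tracks, which is unique by \eqref{eq:track}. Give $Q_k$ the preorder pulled back along $\pi_k$. Then $Q_k$ is a monad, $\pi_k$ is a morphism, and the inclusion $Q_k\to N$ is an injective morphism. Formula \eqref{eq:track} does not mention $k$, so
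\begin{equation}\label{eq:agree}
 \pi_1\text{ and }\pi_2\text{ agree on }Q_1\times_N Q_2.
\end{equation}

\step{Lifting the two elements}
First, $\iota f(r)$ $k$--tracks $r$ for every $r\in H_k(Y)$. Indeed, any $w\colon Y\to D^k_Z$ is $fb$ for some $b\colon Y\to C_k(Z^+)$. Then $f(r)[w]=f(r[b])$, and $r[b]$ lies in $C_k(Z^+)$ by the frame condition. Its value under $\ev$ is $r[b][v_Z]=r[\ev\circ w]$. Thus $\iota f$ restricts to a map $j_k\colon H_k\to Q_k$ with $\pi_kj_k=i_k$. This equation shows that $j_k$ is monotone, so it is a morphism.

Second, $(\iota f(a))[p]$ $k$--tracks $a$ for every $a\in C_k(X)$. Given $w\colon X\to D^k_Z$, define the renaming $\rho\colon X\to Z^+$ by $\rho(x):=(x,\ev\circ w)$. Then
\[ \bigl((\iota f(a))[p]\bigr)_Z(w)=f(a)[\rho]=f(a[\rho]). \]
This lies in $D^k_Z$ since $C_k$ is closed under renaming. Its value under $\ev$ is $a[\rho][v_Z]=a[\ev\circ w]$.

We may therefore define $\tilde s_k\colon Y_k\to Q_k(X)$ by $\tilde s_k(y):=(\iota fs_k(y))[p]$, and set
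\[ \tilde e_k:=\bigl(\Sigma(j_k)m_k\bigr)[\tilde s_k]\ \in\ \Sigma(Q_k)(X). \]
From $\pi_kj_k=i_k$ and $\pi_k\tilde s_k=s_k$ we get $\Sigma(\pi_k)\tilde e_k=e_k$.

\step{Comparing the lifts}
By the module laws, the image of $\tilde e_k$ in $\Sigma(N)(X)$ is $\bigl(\Sigma(\iota f)e_k^K\bigr)[p]$, where $\iota f$ is read as a morphism $K\to N$. This morphism factors through $f(K)$, so the two images coincide by \eqref{eq:image}. Since $\Sigma$ preserves intersections, $\tilde e_1$ and $\tilde e_2$ come from a single element of $\Sigma(Q_1\times_NQ_2)(X)$. Now \eqref{eq:agree} gives $e_1=e_2$.
\end{proof}

\begin{proposition}[No Confusion]\label{prop:confusion}
Let $\Sigma$ be tame and let $f\colon G\to R$ be a morphism of representations. If $G$ has no proper subrepresentation and $R$ is uniquely readable, then $f$ is injective.
\end{proposition}

\begin{proof}
For a pointed subfunctor $B$ of $G$, let $B^\sharp$ consist of the variables and the terms $c(e)$ with $e$ supported by $B$. This is a pointed subfunctor, and it depends monotonically on $B$. Call $B$ \emph{admissible} if $B\subseteq B^\sharp$ and $f$ is injective on $B$. The subfunctor of variables is admissible, because $\eta$ is injective in $R$. Unions of nonempty chains of admissible subfunctors are admissible. By Zorn's lemma there is a maximal admissible $B$.

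The map $f$ is injective on $B^\sharp$. Indeed, $f(ce)=c(\Sigma(f)e)$. By unique readability, this term is not a variable and it determines $\Sigma(f)e$. By Lemma~\ref{lem:separation}, it determines $e$ among the elements supported by $B$. Thus $B^\sharp$ is admissible, and $B^\sharp=B$ by maximality.

Now define
\[ H(Y):=\{r\in G(Y)\mid r[s]\in B(X)\text{ for all $X$ and all }s\colon Y\to B(X)\}. \]
The monad laws show that this is a submonad $i\colon H\to G$. Taking $s=\eta$ gives $H\subseteq B$. The pair $(H,B)$ is a frame in $B$. For $m\in\Sigma(H)(Y)$ and $s\colon Y\to B(X)$ we therefore have
\[ c(\Sigma(i)m)[s]=c\bigl((\Sigma(i)m)[s]\bigr)\in B^\sharp(X)=B(X). \]
So $H$ is a subrepresentation. Hence $H=G$, and $B=G$.
\end{proof}

\subsection{Completing the Proof}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
An initial representation of $\Sigma$ is uniquely readable by Lemma~\ref{lem:lambek}. Conversely, let $R$ be uniquely readable and satisfy $A$. Given an object $P$ of $\Rep(\Sigma,A)$, let $G$ be the least subrepresentation of $R\times P$. It satisfies $A$, maps to $P$, and has no proper subrepresentation. By Proposition~\ref{prop:confusion}, the projection $G\to R$ is injective. So Lemma~\ref{lem:size} applies with $\mu_X=|R(X)|$. The case $A=\emptyset$ gives the stated equivalence.
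\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
For one direction, take $A=\emptyset$ and use Lemma~\ref{lem:lambek}. For the other, part (2) gives an initial representation $I$ of $\Sigma$. Let $P$ satisfy $A$, and let $H$ be the image of the morphism $j\colon I\to P$. Every element of $\Sigma(H)(X)$ comes from some $e\in\Sigma(I)(X)$, and $c(\Sigma(j)e)=j(ce)$ lies in $H$. So $H$ is a subrepresentation of $P$, and Lemma~\ref{lem:size} applies with $\mu_X=|I(X)|$.
\end{proof}

\begin{remark}[Ordinary Monads]\label{rem:plain}
Consider a signature on ordinary monads on $\Set^T$, as in \cite{AHLM21,LA25}. It defines one in our sense if we ignore the preorder on $R$ and give $\Sigma(R)$ the discrete preorder. Equations transfer in the same way. Forgetting the preorder of a representation has a left adjoint, given by the discrete preorder, and a right adjoint, given by the largest preorder. So both the discrete and the forgetful functor preserve initial objects. Hence Lemma~\ref{lem:lambek} holds for ordinary models, and so does Theorem~\ref{thm:main} with equations as rules.
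\end{remark}

\begin{remark}[Earlier Theorems]
By Example~\ref{ex:bounded}, part (1) contains the main theorem of \cite{Ahr12}. It also gives the existence of initial models for presentable signatures \cite{AHLM21} and algebraic 2--signatures \cite{AHLM19}, and it removes the condition on the domains of equations in the latter.
\end{remark}

\begin{corollary}[Subsignatures]\label{cor:sub}
Let $\Sigma'\to\Sigma$ be a natural family of injective module morphisms, with $\Sigma'$ tame. If $\Sigma$ has an initial representation, so does $\Sigma'$.
\end{corollary}

\begin{proof}
The initial representation of $\Sigma$ is uniquely readable by Lemma~\ref{lem:lambek}. It remains so when its structure map is restricted to $\Sigma'$.
\end{proof}

\begin{corollary}[Recognizing Syntax]\label{cor:recognition}
A model of a tame signature on ordinary monads is initial if and only if it is uniquely readable and has no proper submodel.
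\end{corollary}

\begin{proof}
An initial model is uniquely readable. The inclusion of any of its submodels has a section, so that submodel is not proper. Conversely, let $R$ have both properties. By Theorem~\ref{thm:main}(2) there is an initial model $I$. The morphism $I\to R$ is injective by Proposition~\ref{prop:confusion}, applied with discrete preorders. Its image is isomorphic to $I$, hence a submodel, hence all of $R$.
\end{proof}

\section{Examples and Counterexamples}\label{sec:examples}

In this section there is one sort, and the modules of arguments that we introduce carry the discrete preorder.

\subsection{Side Conditions}

\begin{example}[Section~\ref{sec:motivation} continued]
Both $\Idem$ and $\Red$ are bounded. In a $\kappa$--ary monad, the terms making up an argument are renamings of terms over a subcontext of cardinality less than $\kappa$. This subcontext can be chosen to be a retract, and to contain $*$ in the case of $\Idem$. Renaming along its inclusion then reflects $=$ and $\le$, so the side condition already holds in the subcontext. By Theorem~\ref{thm:main}(1), the lambda calculus with these two constructors has an initial representation for any classic rules, for instance beta as an inequation or as an equation.

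To compare with earlier classes of signatures, consider the monad $X\mapsto M\times X$ of a monoid $M$. For this monad, $\Idem(R)(\emptyset)$ is the set of idempotents of $M$. The monoids $(\mathbb Z/2,+)$ and $(\{0,1\},\cdot)$ give isomorphic functors, but have one and two idempotents respectively. So $\Idem$ is not induced by a functor with strength. The surjective homomorphism $(\NN,+)\to(\{0,1\},\cdot)$ is not surjective on idempotents. Classic signatures and their quotients preserve surjections, so $\Idem$ is not presentable.
\end{example}

\subsection{A Numerical Criterion}

For any functor $F\colon\Set^{\NN}\to\Set$, define
\[ \Sigma_F(R)(X):=F\bigl((R(X+n))_{n\in\NN}\bigr). \]
Every untyped classic signature on ordinary monads has this form. Without binding, the following is the known criterion for the existence of a free monad \cite{TAKR75,ABLM12}.

\begin{proposition}\label{prop:numerical}
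The following are equivalent:
\begin{enumerate}
\item[(a)] $\Sigma_F$ has an initial representation;
\item[(b)] $(\Sigma_F,A)$ has an initial representation for every class $A$ of classic rules;
\item[(c)] $|F(\mu,\mu,\dots)|\le\mu$ for arbitrarily large small cardinals $\mu$.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly (b) implies (a). Let $R$ be initial and $X$ infinite. All $R(X+n)$ have the same cardinality $\mu$, and Lemma~\ref{lem:lambek} gives $\mu\ge|X|$ and $|F(\mu,\mu,\dots)|\le\mu$. So (a) implies (c).

Assume (c), and let $P$ satisfy $A$. Call a family of subsets $J(Y)\subseteq P(Y)$ \emph{closed} if it contains the variables and $c$ maps the image of $F((J(Y+n))_n)$ into $J(Y)$. Let $P'$ be the least closed family. The terms of $P'$ all of whose renamings lie in $P'$ form a closed family, because $c$ is a module morphism. So $P'$ is closed under renaming. Consequently, a substitution with values in $P'$ still has values in $P'$ when lifted under binders. The same argument now shows that $P'$ is closed under such substitutions. Thus $P'$ is a subrepresentation.

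Fix a nonempty context $X$. Let $\mathcal X$ be the least set of contexts containing $X$ and closed under $Y\mapsto Y+n$. Define an endofunctor of $\Set^{\mathcal X}$ by
\[ \Phi(K)_Y:=F\bigl(((Y+n)+K_{Y+n})_n\bigr). \]
It preserves injections, since injections with nonempty domain split. By (c), there is an injection $\Phi K\to K$ for a constant family $K$ of suitable infinite cardinality. So $\Phi$ has an initial algebra $M$, by the theorem of \cite{TAKR75} quoted in the introduction.

The family $(P(Y))_{Y\in\mathcal X}$ is a $\Phi$--algebra via $c\circ F([\eta,\id])$. Let $h$ be the homomorphism from $M$ to it. Let $J(Y)$ be the image of $[\eta,h]\colon Y+M_Y\to P(Y)$ for $Y\in\mathcal X$, and let $J(Y):=P(Y)$ otherwise. Surjections split, so $F$ preserves them, and therefore $J$ is closed. Hence $|P'(X)|\le|X+M_X|$, independently of $P$.

Finally, $P'(\emptyset)$ is empty or, by substituting a closed term, a retract of $P'(1)$. Lemma~\ref{lem:size} now gives (b).
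\end{proof}

\begin{example}[Products and Coproducts]
We borrow a family of functors from the study of free monads and their coproducts; see \cite{ABLM12}. For a class $\mathcal C$ of cardinals, let $F_{\mathcal C}(K)$ consist of $\emptyset$ and the subsets of $K$ with cardinality in $\mathcal C$. A map sends a subset to its image if it is injective on that subset, and to $\emptyset$ otherwise.

Let $\mathcal A$ be the union of the intervals $(\beth_\alpha,\beth_{\alpha+1}]$ for even $\alpha$, and let $\mathcal B$ be its complement. If $\mathcal C$ misses the interval with index $\alpha$, then for $\mu=\beth_{\alpha+1}$ we have $|F_{\mathcal C}(\mu)|\le\mu^{\beth_\alpha}=\mu$. So the signatures $F_{\mathcal A}(R(X+1))$ and $F_{\mathcal B}(R(X+1))$ have initial representations. For every infinite $\mu$, one of the two functors has a value of cardinality $2^\mu$ at $\mu$, and the other has a nonempty value. Thus neither the coproduct nor the product of these signatures has an initial representation.
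\end{example}

\begin{example}[An Unbounded Side Condition]
The signature $F_{\mathcal A}(\Idem(R)(X))$ is tame and embeds into $F_{\mathcal A}(R(X+1))$. By Corollary~\ref{cor:sub} it has an initial representation. It is not $\kappa$--bounded for any $\kappa$, since already in the identity monad its arguments include arbitrarily large sets of variables.
\end{example}

\subsection{The Preservation Hypotheses}

\begin{example}[Intersections]
Let $\Pow^+$ be the nonempty powerset monad. Put $\Sigma(R)(X):=\Pow^+(R(X))$ if $R(\emptyset)=\emptyset$, and $\Sigma(R)(X):=1$ otherwise. This is functorial, since morphisms send closed terms to closed terms. It is local and preserves surjections. The monad $X\mapsto X+1$ is a uniquely readable representation.

The monad $\Pow^+$, with union as structure map, is a representation without closed terms. An initial representation $I$ would map to it, so $I(\emptyset)=\emptyset$. Lemma~\ref{lem:lambek} would give $1+\Pow^+(I(1))\cong I(1)$, contradicting Cantor's theorem. So the second condition of tameness cannot be omitted from parts (2) and (3).
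\end{example}

\begin{example}[Surjections]
Call $R$ \emph{chaotic} if $\eta a\le\eta b$ in $R(\{a,b\})$. By substitution, any two terms in the same context are then related. Put $\Sigma(R)(X):=\Pow(R(X))$ for chaotic $R$, and $\Sigma(R)(X):=\emptyset$ otherwise. Being chaotic passes along morphisms and to submonads, and a pullback $Q_1\times_NQ_2$ is chaotic exactly when $Q_1$ and $Q_2$ are. It follows that $\Sigma$ is a tame signature. The discrete identity monad is its initial representation.

Add the classic inequation $u\le v$ for all terms $u,v$. The representations are now the ordinary models of $X\mapsto\Pow(R(X))$. They have no initial object, by Remark~\ref{rem:plain} and Cantor's theorem. So preservation of surjections cannot be omitted from part (3).
\end{example}

\section{Conclusions and Further Work}

For tame signatures, the existence of syntax is equivalent to the existence of one uniquely readable representation. For bounded signatures, syntax exists for all classic rules. In both cases, initiality yields translations that respect substitution and reduction and may change the sorts. We leave three directions open.

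\begin{description}
\item[Injections alone.] Pullbacks are used only in the last step of Lemma~\ref{lem:separation}. We do not know whether Theorem~\ref{thm:main}(2) holds for all local signatures that preserve injections. For completely arbitrary signatures, our only exact criterion is Lemma~\ref{lem:size}.
\item[Finer models of reduction.] We have not treated reductions that form a graph, as in \cite{AHLM20,HHL22}.
\item[Formalization.] Our proofs use choice and excluded middle, and they have not been checked in a proof assistant. The methods of \cite{AMM21} may help to obtain a constructive version.
\end{description}

\end{document}
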